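# Superregular breathers from non-ideal initial states: the tails determine the link with modulation instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For exact superregular (SR) breathers of small amplitude, the difference of the two group velocities is known to be proportional to the growth rate of modulation instability (MI). We prove that such a link also governs non-ideal initial states, for every finite-order equation of the focusing nonlinear Schrödinger hierarchy and every background frequency. A weak, broad pulse with tails $e^{-\kappa|x|}\cos Qx$ at an unstable frequency $Q$ emits an SR pair. The velocities satisfy $\frac{\kappa}{2}\Delta V=|\mathrm{Re}\,\gamma(Q+i\kappa)|$ exactly, where $\gamma$ is the analytically continued growth rate. They do not depend on the amplitude, phase or core shape of the pulse. The proof rests on a uniform long-time asymptotic formula outside a cone. It shows that SR eigenvalues are neither necessary nor sufficient for the emission of fast SR breathers.

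**An unstable plane wave amplifies a small localized disturbance. In the superregular scenario the disturbance splits into two breathers, which separate at a rate set by the linear gain. This relation has been derived for specially prepared exact solutions, while experiments and simulations start from imperfect pulses. We prove it for imperfect pulses. The fast breathers are selected by the exponential tails of the input. A modulated sech pulse emits them even when it has no discrete spectrum, and an exact SR state with its far tails removed does not, although it retains a pair of eigenvalues.**

## I. INTRODUCTION

The nonlinear stage of MI [1] is described by the Akhmediev breather [2] when the perturbation is periodic. For localized perturbations, Zakharov and Gelash proposed SR breathers [3], which were then observed in optics and hydrodynamics [4].

Liu, Yang and Yang [5] found that an SR breather obeys $G=\eta_r\Delta V$. Here $G$ is the MI growth rate, $\Delta V$ is the difference of the group velocities, and $2\eta_r$ is the inverse width. They derived this in the small-amplitude limit, up to fifth order for any background frequency and at all orders for zero frequency. The relation has since been extended to the Manakov [6] and Sasa–Satsuma [7] equations. These derivations concern exact solutions. For non-ideal pulses, Ref. [5] gave simulations and asked whether a general mechanism operates independently of the Zakharov–Shabat spectrum.

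Gelash [8] found SR eigenvalues numerically for non-ideal pulses. The work closest to ours is that of Conforti, Li, Biondini and Trillo [9]. Their simulations of the standard nonlinear Schrödinger equation (NLSE) show breather pairs for sech envelopes but not for Gaussian ones. They explained this heuristically by amplification of the tails, obtaining the rule $V\approx G/\kappa$, and they identified the breathers with discrete eigenvalues. Trillo and Conforti [10] developed a quantitative asymptotic description of these pairs.

Rigorous long-time asymptotics for the standard NLSE were obtained by Biondini and Mantzavinos [11] without eigenvalues, and by Biondini, Li and Mantzavinos [12] with one conjugate pair. In those results, breathers come only from eigenvalues.

Here we treat the Cauchy problem for the hierarchy used in Ref. [5],

$$
iu_t+\sum_{j\ge1}\left[\alpha_{2j}K_{2j}(u)-i\alpha_{2j+1}K_{2j+1}(u)\right]=0. \tag{1}
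$$

The variable $x$ is transverse and $t$ is the propagation variable. The first flows are $K_2=u_{xx}+2|u|^2u$ and $K_3=u_{xxx}+6|u|^2u_x$. The coefficients are real, and the highest order $n\ge2$ is arbitrary. Theorem 1 identifies the breathers that travel outside a cone. Theorem 2 deduces the exact link for non-ideal pulses.

Two related ideas are known in other settings. Slowly decaying tails select the speed of fronts that invade unstable states [13]. In a laser amplifier, zeros of the scattering coefficient need not produce solitons [14].

## II. BREATHER PROPERTIES

We scale the background amplitude to 1. From now on $u$ denotes the field divided by the plane wave $e^{i(qx+\omega t)}$. The spectral problem is

$$
\psi_x=U\psi,\qquad U=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix}. \tag{2}
$$

Let $\zeta=\sqrt{\lambda^2+1}\sim\lambda$, with the cut $[-i,i]$. As in Refs. [3,5], write

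$$
\lambda=\tfrac i2(\Delta+\Delta^{-1}),\qquad \zeta=\tfrac i2(\Delta-\Delta^{-1}),\qquad \Delta=Re^{i\phi},\quad R>1 .
$$

The upper half-plane corresponds to $|\phi|<\pi/2$, and there $\mathrm{Im}\,\zeta>0$.

The coefficients $\alpha_j$ and the frequency $q$ enter through one real polynomial $p$ of degree $n-1$. It is the polynomial part at infinity of $P(\lambda-q/2)/\zeta$, where

$$
2P(\mu)=\sum_{j\ge1}(-1)^{j+1}\left[\alpha_{2j}(2\mu)^{2j}-\alpha_{2j+1}(2\mu)^{2j+1}\right].
$$

For $u=1$ the Lax pair has the solution $Ee^{-i\theta\sigma_3}$, with $\sigma_3=\mathrm{diag}(1,-1)$ and

$$
\theta=\zeta\,[x+p(\lambda)t],\qquad
E=\frac1{\sqrt{1-\Delta^{-2}}}\begin{pmatrix}1&-\Delta^{-1}\\-\Delta^{-1}&1\end{pmatrix}. \tag{3}
$$

The linear modes of the plane wave are the squared eigenfunctions $e^{2i\theta}$, of frequency $k=2\zeta$. Using the principal root, put

$$
\lambda(k)=i\sqrt{1-k^2/4},\qquad
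\gamma(k)=\frac{k}{2i}\left[p(\lambda(k))-p(-\lambda(k))\right]. \tag{4}
$$

For $0<Q<2$ the number $\gamma(Q)$ is real, and the MI growth rate is $G(Q)=|\gamma(Q)|$. The standard NLSE ($\alpha_2=1$, $q=0$) has $p=2\lambda$ and $\gamma=k\sqrt{4-k^2}$.

One Darboux transformation at $\lambda$ gives the breather

$$
u_{\rm br}=-e^{-2i\phi}\left[1+4\,\mathrm{Im}\lambda\,\frac{(\Delta-z)(\bar\Delta\bar z-1)}{|\Delta-z|^2+|\Delta z-1|^2}\right],\qquad z=z_0e^{2i\theta}. \tag{5}
$$

It tends to 1 as $x\to+\infty$. Its centre $|z|=1$ moves with the group velocity

$$
V(\lambda)=-\frac{\mathrm{Im}(\zeta p)}{\mathrm{Im}\,\zeta}. \tag{6}
$$

This function extends continuously to real $\mu\ne0$, where $V(\mu)=-p-(\mu^2+1)p'/\mu$.

An SR pair consists of two breathers with parameters $(R,\pm\phi)$. Equivalently,

$$
\lambda_{1,2}=\lambda(\mp Q+i\kappa),\qquad Q=(R+R^{-1})\sin\phi,\qquad \kappa=(R-R^{-1})\cos\phi=2\eta_r. \tag{7}
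$$

Write $V_j=V(\lambda_j)$. Since $\lambda_1=-\bar\lambda_2$ and $\zeta_1=-\bar\zeta_2$, we have $\eta_rV_1=-\mathrm{Im}[\zeta_2p(-\lambda_2)]$ and $\eta_rV_2=-\mathrm{Im}[\zeta_2p(\lambda_2)]$. Therefore

$$
\eta_r(V_1-V_2)=\mathrm{Re}\,\gamma(Q+i\kappa). \tag{8}
$$

For $0<Q<2$ the right side is $\gamma(Q)-\frac12\kappa^2\gamma''(Q)+O(\kappa^4)$. The link of Ref. [5] is thus the limit $\kappa\to0$.

Equation (8) holds for all $R$, $q$ and $n$. By linearity it also holds for infinite sums in Eq. (1), provided the series for $p$ converges at $\pm\lambda_2$. It is an instance of the classical idea of reading a soliton's velocity from its tail; see Ref. [15] for breathers. The main task is to show that this pair actually emerges from a non-ideal pulse.

## III. BREATHERS SELECTED BY THE TAILS

Let $u_0=u(\cdot,0)$ be smooth, with limit 1 at $+\infty$ and a limit $u_-$ of modulus 1 at $-\infty$. Assume that its deviations from these limits, and all its derivatives, are $O(e^{-\kappa_0|x|})$ for some $\kappa_0>0$. No smallness is required. Assume also that, for some $\beta>0$,

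$$
u_0(x)=1+\sum_{k\in\mathcal K}g_ke^{ikx}+O(e^{-\beta x}),\qquad x\to+\infty. \tag{9}
$$

Here $\mathcal K$ is a finite, possibly empty, subset of $0<\mathrm{Im}\,k<\beta$. By adding zero terms we make it closed under $k\mapsto-\bar k$ and under sums that stay in this strip. Appendix A constructs the global solution $u(x,t)$.

Let $[\psi_1,\psi_2]$ be the Jost matrix of $u_0$ that behaves like $Ee^{-i\zeta x\sigma_3}$ at $+\infty$. Let $[\chi_1,\chi_2]$ be its counterpart at $-\infty$. Put

$$
a=\det[\chi_1,\psi_2],\qquad b=\det[\psi_1,\chi_1].
$$

The eigenvalues are the zeros of $a$ in the upper half-plane. The tail supplies a second family of spectral points.

**Lemma 1.** *The matrix $N=[\psi_1,\psi_2]e^{i\zeta x\sigma_3}E^{-1}$ is meromorphic in $2|\mathrm{Im}\,\zeta|<\beta$, including across the cut. In the upper half-plane its only possible singularities are simple poles of $\psi_1$ at $\lambda(k)$, $k\in\mathcal K$. There $\mathrm{Res}\,\psi_1=r_k\psi_2$, with*

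$$
r_k=\left.\frac{\Delta^{-1}g_k+\Delta\,\overline{g_{-\bar k}}}{4\lambda}\right|_{\lambda=\lambda(k)}+\cdots. \tag{10}
$$

*The omitted terms form a polynomial in the tail coefficients and their conjugates, with no terms of degree below two. They vanish if $k$ is not a sum of two elements of $\mathcal K$.*

The proof is in Appendix A.

Let $D=\{R<R_*\}$ be the interior of an ellipse around the cut, including the cut. We call $D$ *admissible* if $R_*-R_*^{-1}<\beta$ and its boundary contains no zero of $a$ and no point $\lambda(k)$. Set

$$
V^+=\max_{\partial D}V,\qquad V^-=\min_{\partial D}V .
$$

The *active poles* $\xi$ are of two kinds. Each has a principal part $\varrho_\xi$, whose order we denote by $m_\xi$.

1. **Tail poles inside $D$.** These are the points $\xi=\lambda(k)\in D$ with $r_k\ne0$. For them $\varrho_\xi=r_k/(\lambda-\xi)$.
2. **Eigenvalues outside $D$.** For them $\varrho_\xi$ is chosen to make $\chi_1/a-\varrho_\xi\psi_2$ analytic at $\xi$, and $m_\xi$ is the multiplicity of the zero.

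There are finitely many active poles. Eigenvalues inside $D$ do not enter the definition.

Fix $\delta>0$ and put $v=x/t$. Let $S$ be the set of active poles with $|V(\xi)-v|\le\delta$, and let $F$ be the set with $V(\xi)>v+\delta$. Let $J=\{\mu\in\mathbb R\setminus D:V(\mu)>v\}$. The faster breathers and the faster radiation act through the function

$$
d(\lambda)=\prod_{\xi\in F}\left[\frac{(\Delta-\Delta_\xi)(\bar\Delta_\xi\Delta+1)}{(\Delta+\bar\Delta_\xi)(\Delta_\xi\Delta-1)}\right]^{m_\xi}
\exp\left[\frac{\zeta(\lambda)}{\pi i}\int_J\frac{\ln|a(\mu)|\,d\mu}{\zeta(\mu)(\mu-\lambda)}\right]. \tag{11}
$$

Its limit $d_\infty$ at infinity has modulus 1.

Finally, let $u_S$ be the exact multi-breather with poles $S$ and norming data $\varrho_\xi d^2$. Explicitly, $u_S=2i\lim_{\lambda\to\infty}\lambda(M_SE)_{12}$. The matrix $M_S$ is rational with determinant 1, is unitary on $\mathbb R$, and tends to $I$ at infinity. Its poles lie in $S\cup\bar S$, and

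$$
M_SE\begin{pmatrix}1&0\\-\varrho_\xi d^2e^{2i\theta}&1\end{pmatrix}\ \text{ is analytic at each }\xi\in S. \tag{12}
$$

**Theorem 1.** *Let $D$ be admissible and $\delta>0$. For $t\ge1$,*

$$
u(x,t)=d_\infty^2\,u_S(x,t)+O\!\left(t^{-1/(n+1)}\right). \tag{13}
$$

*The estimate is uniform over all $v\ge V^++\delta$ such that $|v-V(\mu)|\ge\delta$ for every real zero $\mu$ of $a$ outside $D$.*

*If $S$ is empty, then $u_S=1$. If $S$ consists of one tail pole $\lambda(k)$, then $u_S$ is the breather (5) at that point, with*

$$
z_0=\frac{i(R+R^{-1})}{k^2\cos\phi}\,r_k\,d(\lambda(k))^2. \tag{14}
$$

The proof is in Appendix B. The reflection $x\mapsto-x$ replaces $p(\lambda)$ by $-p(-\lambda)$, and a breather at $\lambda$ by one at $-\bar\lambda$. The same theorem therefore describes $v\le V^--\delta$ in terms of the left tail.

We say that $u_0$ *emits* the breather $\xi$ if the theorem, or its reflection, applies at $v=V(\xi)$ with $\xi\in S$. If no other active pole has this velocity, then $u$ approaches the single breather (5), times a constant phase, uniformly for bounded $x-V(\xi)t$. Otherwise that breather is a component of a bound multi-breather.

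For an exact SR state, $b=0$ and $\psi_1=\chi_1/a$. Tail poles and eigenvalues then coincide, so exact solutions cannot distinguish between them.

## IV. EXACT LINK FOR NON-IDEAL INITIAL STATES

Consider the pulses

$$
u_0=1+c\,f(\kappa x)\cos(Qx+\sigma),\qquad c\in\mathbb C\setminus\{0\},\quad Q,\kappa>0,\quad\sigma\in\mathbb R. \tag{15}
$$

The envelope $f$ is any smooth function whose derivatives are $O(e^{-|y|})$ and which has asymptotic expansions

$$
f(y)\sim\sum_{l\ge1}f_l^\pm e^{-l|y|}\quad(y\to\pm\infty),\qquad f_1^\pm\ne0.
$$

Examples are $\mathrm{sech}\,y$ and all its smooth, compactly supported modifications. Define $R$ and $\lambda_{1,2}$ from $(Q,\kappa)$ by Eq. (7).

**Theorem 2.** *Suppose an admissible $D$ contains $\lambda_{1,2}$ and*

$$
\max(V_1,V_2)>V^+,\qquad \min(V_1,V_2)<V^-. \tag{16}
$$

*Suppose also that no zero of $a$ outside $D$ has velocity $V_1$ or $V_2$. Then the pulse (15) emits the SR pair $\lambda_{1,2}$, and*

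$$
\frac\kappa2\,|V_1-V_2|=\left|\mathrm{Re}\,\gamma(Q+i\kappa)\right|, \tag{17}
$$

*independently of $c$, $f$ and $\sigma$. In particular:*

*(i) Fix any equation (1), any $q$, an envelope $f$, a number $c_0>0$, and $Q\in(0,2)$ with $G(Q)>0$. All hypotheses hold for sufficiently small $\kappa$ and all $0<|c|\le c_0\kappa$. If also*

$$
G(jQ)<jG(Q)\quad\text{for all integers } 2\le j<2/Q, \tag{18}
$$

*then, for sufficiently small $\kappa$, the two breathers travel singly and are the outermost ones.*

*(ii) For the standard NLSE, a suitable $D$ satisfying Eq. (16) exists whenever $R-R^{-1}<\sqrt2$ and $V_1>4\sqrt2$. No other tail pole in $D$ is then as fast as $\lambda_{1,2}$. The condition on the zeros of $a$ holds automatically for small $|c|$.*

The approximate ideal perturbation of Ref. [5] has $c\approx-2i\kappa$, so it lies in the range covered by (i).

*Proof.* Expansion (9) holds for every $\beta$. Its exponents have the form $k=jQ+il\kappa$ with $|j|\le l$. The only ones with $l=1$ are $\pm Q+i\kappa$, and these are not sums of other exponents. For them $|g_k|=|g_{-\bar k}|=|cf_1^+|/2$. Equation (10) gives

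$$
|r_k|\ge\frac{(R-R^{-1})\,|cf_1^+|}{8|\lambda(k)|}>0 .
$$

Both $\lambda_1$ and $\lambda_2$ are therefore active for the right tail, and likewise for the left tail. By Eq. (16) and Theorem 1, one is emitted to the right and the other to the left. Equation (8) gives Eq. (17).

(i) The $L^1$ norms of $u_0-1$ and $u_0'$ are bounded uniformly for $\kappa\le1$. By Appendix A, all zeros of $a$ lie in a fixed ellipse $R<R_1$. Choose an admissible $R_*\in[R_1,R_1+1]$. Then there are no zeros outside $D$, and $V^\pm$ stay bounded. As $\kappa\to0$ we have $R\to1$ and $\kappa V_{1,2}\to\pm\gamma(Q)$. This proves Eq. (16).

Any other tail pole in $D$ has $l\ge2$ and

$$
\kappa V=-\frac2l\,\mathrm{Im}(\zeta p).
$$

Since $\zeta p$ is bounded on $D$, only a fixed finite set of pairs $(j,l)$ can have $\kappa|V|\ge G(Q)/2$. For each of these, $\kappa|V|$ tends to $G(|j|Q)/l$ if $0<|j|Q<2$, and to zero otherwise. By Eq. (18), every such limit is smaller than $G(Q)$.

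(ii) Put $s=(R-R^{-1})^2/4$ and $T=|\mathrm{Re}\,k|/\mathrm{Im}\,k$. Equation (6) becomes

$$
V=\frac{2(1+2s)}{\sqrt s}\sin\phi,\qquad V^2=\frac{4T^2(1+2s)^2}{1+(1+T^2)s}.
$$

On the ellipse $s=1/2$ we get $V^\pm=\pm4\sqrt2$, the edges of the wedge of Ref. [11]. An admissible ellipse slightly inside it contains $\lambda_{1,2}$ and satisfies Eq. (16).

The function $V^2$ increases with $T$, is convex in $s$, and is below 32 at $s=1/2$. Compared with $Q+i\kappa$, an exponent with $l\ge2$ and $j\neq0$ has larger $s$ and no larger $T$. If it lies in $D$, it is therefore strictly slower. Exponents with $j=0$ have $V=0$. Finally, $a\to1$ uniformly outside $D$ as $c\to0$. ∎

## V. CONSEQUENCES FOR SPECIFIC EXCITATIONS

### A. Breathers without eigenvalues

Take $f=\mathrm{sech}$, $\sigma=0$ and $c<0$, with $(Q,\kappa)$ fixed as in Theorem 2. Appendix A gives

$$
\zeta a=\zeta-i\,\mathrm{Re}\!\int(u_0-1)\,dx+O(c^2)
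=\zeta+i\frac{\pi|c|}{\kappa}\,\mathrm{sech}\frac{\pi Q}{2\kappa}+O(c^2),
$$

uniformly on bounded subsets of $\mathrm{Im}\,\zeta\ge0$. The imaginary part is positive for small $|c|$. For large $\lambda$ we have $a=1+O(c)$.

This pulse has no eigenvalue and no spectral singularity, yet it emits an SR pair. The plane-wave asymptotics outside the wedge [11] thus require a lower bound on the decay rate as well as an empty discrete spectrum.

### B. Eigenvalues without breathers

For a Gaussian or compactly supported perturbation, $\mathcal K$ is empty for every $\beta$. No point of $D$ is then active, however many eigenvalues lie there.

For example, take an exact SR state with $\lambda_{1,2}\in D$ that satisfies Eq. (16). Cut off its perturbation smoothly at $|x|\approx L$. Away from the cut, $a$ converges uniformly to its original value as $L\to\infty$. For large $L$, Hurwitz's theorem gives eigenvalues arbitrarily close to $\lambda_{1,2}$, and $a$ has no zeros outside $D$. Theorem 1 nevertheless gives

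$$
|u(x,t)|\to1\quad\text{uniformly for } x/t\notin(V^--\delta,\,V^++\delta).
$$

An arbitrarily small change of the initial state thus eventually removes both fast breathers.

This differs from Theorem 2.4 of Ref. [12], which assigns to a fast eigenvalue near the cut a soliton on its own ray. For a compactly supported perturbation, the continued reflection coefficient $b/a$ has a pole at that eigenvalue. When the contour is moved past it, this pole cancels the residue condition, because $\chi_1/a-(b/a)\psi_2=\psi_1$ is analytic there. A soliton on that ray requires the corresponding tail.

### C. Several pairs from one pulse

For $f=\mathrm{sech}$, the exponents $\pm Q+i(2l+1)\kappa$ have coefficients $(-1)^lce^{\pm i\sigma}$. By Eq. (10), any finite number of them have $r_k\ne0$ when $|c|$ is small. Let $G(Q)>0$, and take first $\kappa$ and then $|c|$ small. The pulse then emits at least any prescribed number of SR pairs, with

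$$
\tfrac12(2l+1)\kappa\,\Delta V_l=\left|\mathrm{Re}\,\gamma\big(Q+i(2l+1)\kappa\big)\right|,\qquad l=0,1,2,\dots
$$

Harmonics can be active too. For $k=\pm Q+i\kappa$, one more step of the recursion in Appendix A gives

$$
r_{2k}=-\left.\frac{(c+\bar c)(c\Delta^{-1}+\bar c\Delta)}{4\lambda k^2}\,e^{\pm2i\sigma}\right|_{\lambda=\lambda(2k)}. \tag{19}
$$

Suppose $\mathrm{Re}\,c\ne0$, $Q<1$ and $G(2Q)>0$. The argument for Theorem 2(i) shows that a weak, broad pulse emits a second-harmonic pair, with $\kappa\,\Delta V\to G(2Q)$.

This pair outruns the fundamental one if $G(2Q)>2G(Q)$, so condition (18) cannot be dropped. It is emitted even when $G(Q)=0$, where the exact SR solution of Ref. [5] shows no amplification.

## VI. CONCLUSIONS AND DISCUSSION

The link between SR velocities and MI holds exactly for a broad class of non-ideal pulses, at every finite order of the hierarchy and every background frequency. Outside the cone, this answers the question raised in Ref. [5]. The tails determine which breathers near the cut appear and how fast they move. Unless two velocities coincide, the core of the pulse affects these breathers only through the position and phase shifts contained in $d$.

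Theorem 1 does not describe the interior of the cone, or the finitely many rays of real spectral singularities. It does not cover algebraic tails such as the Lorentzian pulse. For sums of infinitely many flows we have proved only the identity (8). In an experiment, noise will eventually mask the tails, so we expect the emitted pair to survive over a finite distance only.

## APPENDIX A: JOST SOLUTIONS AND TAIL POLES

**Standard facts.** We normalize $[\chi_1,\chi_2]$ with $u_-^{\sigma_3/2}Eu_-^{-\sigma_3/2}$ in place of $E$. We use the following standard properties of the direct problem [11,16].

- Both Jost matrices lie in $SU(2)$ for real $\lambda\ne0$.
- The functions $\chi_1$, $\psi_2$ and $a$ are analytic in the upper half-plane off the cut, and $a\to1$ at infinity.
- For our smooth, exponentially decaying data, all four Jost solutions extend analytically to thin half-strips around $|\mathrm{Re}\,\lambda|\ge\mu_0$, for any $\mu_0>0$. There $b$ decays faster than any power.

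With $b^*(\lambda)=\overline{b(\bar\lambda)}$, the scattering relations are

$$
\chi_1=a\psi_1+b\psi_2,\qquad \psi_2=b^*\chi_1+a\chi_2,\qquad aa^*+bb^*=1. \tag{A1}
$$

**The Cauchy problem.** We follow Bilman and Miller [17]; only the polynomial in $\theta$ changes. Take a circle centred at 0 that encloses the cut and all zeros of $a$. Seek a sectionally analytic matrix $M\to I$ with these jumps:

- On the upper semicircle, $M_{\rm out}=M_{\rm in}H_0e^{i\theta\sigma_3}$, where $H_0=[\chi_1/a,\psi_2]$ at $x=0$.
- On the lower semicircle, the Schwarz reflection of this relation holds.
- On the two real rays outside the circle, $M_+=M_-L^\dagger L$, where $L=\begin{pmatrix}1&0\\(b/a)e^{2i\theta}&1\end{pmatrix}$.

Zhou's theorem [18] gives unique solvability for smooth unimodular jumps that tend rapidly to $I$, are compatible at junctions, are Schwarz symmetric off $\mathbb R$, and are positive definite on $\mathbb R$. These conditions hold for all $(x,t)$.

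The dressing argument then yields a smooth global solution $u=2i\lim\lambda M_{12}$. At $t=0$ the Jost solutions solve the problem, so $u(x,0)=u_0$. Any smooth solution that approaches its limits rapidly, locally uniformly in $t$, solves the same problem through its Jost solutions and hence equals $u$.

The matrix $\Phi=M_{\rm in}$ extends to an entire function of $\lambda$ that is unitary on $\mathbb R$. We define the Jost solutions at $(x,t)$ as $\Phi$ times their values at $(0,0)$. Their linear relations and residue conditions are then independent of $(x,t)$. Moreover, as $\lambda\to\infty$ in the closed upper half-plane,

$$
X:=[\chi_1,\psi_2]e^{i\theta\sigma_3}\to I,\qquad 2i\lambda X_{12}\to u. \tag{A2}
$$

**Proof of Lemma 1.** Put $g=u_0-1$ and write $U=U_0+A$, where $U_0$ is the value of $U$ at $u=1$. Then

$$
N_x=[U_0,N]+AN,\qquad A=\sum_{k\in\mathcal K}A_ke^{ikx}+O(e^{-\beta x}).
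$$

Set $N_0=I$. In order of increasing $\mathrm{Im}\,k$, define $N_k$ by

$$
(ik-\mathrm{ad}\,U_0)N_k=\sum_{k'+k''=k}A_{k'}N_{k''}. \tag{A3}
$$

The eigenvalues of $\mathrm{ad}\,U_0$ are $0,0,\pm2i\zeta$. Thus $N_k$ is rational in $\lambda$, with poles only where $\pm2\zeta\in\mathcal K$. In each product generated by (A3), the successive exponents have strictly increasing imaginary parts. At most one factor is singular at any point, so the poles are simple.

The sum $N^{\rm ap}=I+\sum_{\mathcal K}N_ke^{ikx}$ has the residual

$$
\mathcal R=[U_0,N^{\rm ap}]+AN^{\rm ap}-N^{\rm ap}_x=O(e^{-\beta x}).
$$

We obtain $N=N^{\rm ap}+Z$ by solving

$$
Z(x)=-\int_x^\infty e^{(x-y)\,\mathrm{ad}\,U_0}\,(AZ+\mathcal R)(y)\,dy.
$$

The kernel is entire in $\lambda$. On compact subsets of $2|\mathrm{Im}\,\zeta|<\beta$ it is $O(e^{\beta'(y-x)})$ for some $\beta'<\beta$. The Volterra series therefore converges with weight $e^{\beta x}$ and introduces no new poles.

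In the basis $E$, the matrix $\tilde A=E^{-1}AE$ has entries

$$
\tilde A_{11}=-\tilde A_{22}=\frac{g+\bar g}{2i\zeta},\qquad
\tilde A_{21}=\frac{\Delta^{-1}g+\Delta\bar g}{2i\zeta},\qquad
\tilde A_{12}=-\frac{\Delta g+\Delta^{-1}\bar g}{2i\zeta}. \tag{A4}
$$

The recursion (A3) divides the diagonal entries by $ik$, the 21 entry by $i(k-2\zeta)$, and the 12 entry by $i(k+2\zeta)$. Only $\psi_1$ can therefore have a pole in the upper half-plane.

The residue solves Eq. (2). Since $\det[\psi_1,\psi_2]=1$, it is a constant multiple $r_k\psi_2$. Letting $x\to+\infty$ shows that $r_k$ is the residue of $(E^{-1}N_kE)_{21}$. The term $A_kN_0$ gives Eq. (10), because $\zeta'=\lambda/\zeta$. All other terms are at least quadratic in the tail coefficients. ∎

For the sech pulse, $2k$ decomposes only as $k+k$. At $\zeta=k$, the 21 entry on the right of (A3) for this exponent is $2(\tilde A_k)_{21}(\tilde A_k)_{11}/(ik)$. This gives Eq. (19).

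**Two estimates for $a$.** Let $u_-=1$. The vector $y=E^{-1}\chi_1e^{i\zeta x}$ satisfies

$$
y_1=1+\int_{-\infty}^x(\tilde Ay)_1\,dx',\qquad
y_2=\int_{-\infty}^xe^{2i\zeta(x-x')}(\tilde Ay)_2\,dx',\qquad a=y_1(+\infty).
$$

For large $\lambda$, Gronwall's inequality bounds $y$, and one integration by parts gives $y_2=O(1/\zeta)$. Since $\tilde A_{11}=O(|g|/|\zeta|)$, we get $|a-1|\le C/|\lambda|$. The constant depends only on $\|g\|_1+\|g'\|_1$. This is the bound used in Theorem 2(i).

The first iterate gives $\zeta a=\zeta-i\,\mathrm{Re}\int g\,dx+O(|c|^2)$ for $g$ proportional to $c$. To see that this is uniform up to the cut, drop the scalar factor in $E$ from both Jost solutions. Then $\zeta a$ is $i\Delta/2$ times their Wronskian. Their Volterra kernels are $O(1+|x-x'|)$ on bounded subsets of $\mathrm{Im}\,\zeta\ge0$, and $(1+|x|)g$ is integrable.

**Derivation of Eq. (14).** For the breather (5), the matrix $[\psi_1,\psi_2]e^{i\theta\sigma_3}E^{-1}$ is a product of two Darboux factors, with simple poles at $\lambda$ and $\bar\lambda$. It is therefore the one-pole matrix $M_S$. Expanding Eq. (5) gives

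$$
u_{\rm br}=1+\frac{4\,\mathrm{Im}\lambda}{(1+R^{-2})^2}\left[R^{-2}(1-\Delta^{-2})z-e^{-2i\phi}(1-\bar\Delta^{-2})\bar z\right]+O(|z|^2).
$$

By Eq. (10), its residue constant is $-ik^2z_0\cos\phi/(R+R^{-1})$. Equating this to $r_kd^2$ gives Eq. (14).

## APPENDIX B: PROOF OF THEOREM 1

We use the contour deformation of Deift and Zhou [19] and the pole inversion of Ref. [20]. Comparison with a multi-soliton having modified norming data follows Ref. [21]. An a priori bound replaces the usual local parametrices. Constants $C$ and $c'$ may depend on $u_0$, $p$, $D$ and $\delta$, but not on $(x,t)$.

**Step 1: a uniform bound.** By Eq. (6),

$$
|e^{2i\theta}|=e^{-2t\,(v-V)\,\mathrm{Im}\,\zeta}. \tag{B1}
$$

Choose a slightly larger admissible ellipse $D'$ such that $\overline{D'}\setminus D$ contains no zero of $a$ and no point $\lambda(k)$, and such that $V\le V^++\delta$ there. Put

$$
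Y=\Pi\,[\psi_1,\psi_2]e^{i\theta\sigma_3}E^{-1}=\Pi\,\Phi\,N(0,\lambda)\,e^{-(x+pt)U_0},\qquad
\Pi=\prod_{\lambda(k)\in D}(\lambda-\lambda(k)).
$$

By Lemma 1, $Y$ is analytic in the upper half of $D'$. Unitarity gives $\|Y\|\le C$ on the real diameter and $\|X\|\le\sqrt2$ on $\mathbb R\setminus D$. By (A1),

$$
X=\Pi^{-1}\,YE\begin{pmatrix}a&0\\be^{2i\theta}&1\end{pmatrix}.
$$

Together with (B1), this shows that $\|X\|$ and $\|Y\|$ are uniformly comparable on the upper halves of $\partial D$ and $\partial D'$.

Let $K$ be the maximum of $\|Y\|$ on the closed upper half of $D$. The maximum principle and (A2) give $\|X\|\le C(1+K)$ outside $D$. Hence $\|Y\|\le C(1+K)$ on the upper half of $\partial D'$.

In the upper half of $D'$, the harmonic measure of the real diameter is at least some $h>0$ at all points of $\overline D$. The two-constants theorem, applied to the subharmonic function $\ln\|Y\|$, gives

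$$
K\le C(1+K)^{1-h}.
$$

Thus $K\le C$. In the upper half-plane, $X$ is uniformly bounded outside $D$, and $Y$ is uniformly bounded inside $D$.

**Step 2: properties of $d$.** Equation (11) gives $d\,d^*=1$. On the cut its two boundary values have product 1. On the real axis, $|d|=|a|$ on the upper side of $J$, and $|d|=1$ off $\overline J$.

Write

$$
\frac{\zeta(\lambda)}{\zeta(\mu)(\mu-\lambda)}=\frac1{\mu-\lambda}+\frac{\zeta(\lambda)-\zeta(\mu)}{\zeta(\mu)(\mu-\lambda)}.
$$

The last term is bounded for $\mu\in\mathbb R\setminus D$, and $\ln|a|$ is integrable there. The real part of the exponent in Eq. (11) is therefore the Poisson integral of $1_J\ln|a|$ plus a bounded term.

It follows that $d^{\pm1}$ are uniformly bounded in the upper half-plane away from $F$ and the real zeros of $a$. Near those zeros they grow at most like a power. Also $d\to d_\infty$ at infinity, because $J$ is a finite union of intervals and $\ln|a|$ is smooth and rapidly decaying for large $|\mu|$.

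**Step 3: the contour.** The function

$$
\zeta\theta'=\lambda x+t\,[\lambda p+(\lambda^2+1)p']
$$

is a polynomial of degree $n$ whose leading coefficient is a fixed nonzero multiple of $t$. On the real axis it equals $\mu t\,(v-V(\mu))$. Let $w(\mu)$ be the smaller of 1 and the distance from $\mu$ to its complex roots.

Choose $\mu_0$ slightly smaller than the real semi-axis of $D$. Define the lenses

$$
\{\mu+iy:\ |\mu|\ge\mu_0,\ 0\le y\le\epsilon\,w(\mu)\}.
$$

Factoring the polynomial shows that $|\theta'(\mu+iy)/\theta'(\mu)-1|\le1/2$ in the lenses, for a small $\epsilon$ independent of $(x,t)$. Thus $\mathrm{Im}\,\theta$ has the sign of $v-V(\mu)$ there. Since $|\theta'(\mu)|\ge c'tw^n/|\mu|$, on the top edge we have

$$
|\mathrm{Im}\,\theta|\ge\tfrac12\epsilon\,w\,|\theta'(\mu)|\ge c'\,t\,w(\mu)^{n+1}/|\mu|. \tag{B2}
$$

Call a lens *fast* if it lies over $J$, and *slow* otherwise. Decrease $\epsilon$ so that the lenses stay in the half-strips of analyticity and away from all eigenvalues and tail poles.

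Let $\Gamma$ be the upper boundary of the union of $D$ and the lenses. At the real vertices of $D$, and at the real zeros of $a$ outside $D$, we have $|v-V|\ge\delta$. By continuity, fixed discs around these points contain no root of the polynomial, so $w\ge c'$ near them. Consequently $a^{\pm1}$, $d^{\pm1}$ and $E^{\pm1}$ are uniformly bounded on $\Gamma$, and $\mathrm{Im}\,\zeta\ge c'$ on its elliptic part.

**Step 4: the deformed matrix.** In the upper half-plane set

$$
H=\begin{cases}
[\chi_1/a,\ \psi_2]&\text{above }\Gamma,\\
[\psi_1,\ \psi_2]&\text{in }D\text{ and in the slow lenses},\\
[\chi_1/a,\ a\chi_2]&\text{in the fast lenses}.
\end{cases}
$$

Off the cut, the poles of $H$ in the open upper half-plane are exactly the active poles. The function $a$ does not occur inside $D$, which is why the eigenvalues there play no role.

Around each active pole $\xi\notin S$, take a small fixed disc on which $\varrho_\xi\ne0$ and $|V-V(\xi)|\le\delta/2$. Inside it, multiply $H$ on the right by

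$$
\begin{pmatrix}1&0\\-\varrho_\xi&1\end{pmatrix}\ \text{ if }\xi\notin F,\qquad
\begin{pmatrix}1&-1/\varrho_\xi\\0&1\end{pmatrix}\ \text{ if }\xi\in F.
$$

Now define

$$
\mathcal M=d_\infty^{-\sigma_3}\,H\,e^{i\theta\sigma_3}d^{\sigma_3}E^{-1},
$$

and extend it to the lower half-plane by $\mathcal M(\bar\lambda)=[\mathcal M(\lambda)^\dagger]^{-1}$. We check its possible singularities.

- *The cut.* Both $Y/\Pi$ and $Ed^{\sigma_3}E^{-1}=\frac12(d+d^{-1})I+\frac{i}{2\zeta}(d-d^{-1})U_0$ are analytic across it. At $\pm i$ the singularities are at most inverse square roots, hence removable.
- *The real axis.* By Step 2, $\mathcal M$ is unitary there, so it has no jump. At a real zero of $a$ it has at worst a pole, which unitarity excludes. It is bounded at the finitely many points where $\Gamma$ touches $\mathbb R$.
- *Poles outside $S$.* Before the modification, $H=[\psi+\varrho_\xi\psi_2,\psi_2]$ with $\psi$ analytic. For $\xi\notin F$ the modified matrix is $[\psi,\psi_2]$. For $\xi\in F$ it is $[\psi+\varrho_\xi\psi_2,-\psi/\varrho_\xi]$. This becomes analytic after multiplication by $d^{\sigma_3}$, because $d$ has a zero of order $m_\xi$.
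- *Poles in $S$.* Here $\mathcal M$ satisfies condition (12).

By (A2) and the decay of $b$, we also have $\mathcal M\to I$ at infinity.

By (A1), the jump matrix on $\Gamma$ is the conjugate by $E$ of a unipotent triangular matrix. Its off-diagonal entry is $-(b/a)d^2e^{2i\theta}$ on the elliptic and slow parts, and $-ab^*d^{-2}e^{-2i\theta}$ on the fast parts. By (B1), the jump matrices on the elliptic part and on the small circles are $I+O(e^{-c't})$.

**Step 5: comparison with the multi-breather.** The matrix $M_S$ exists and is unique by Zhou's theorem, once (12) is rewritten as jumps on small circles. It is unitary on $\mathbb R$, so the maximum principle gives

$$
\|M_S^{\pm1}(\lambda)\|\le\prod_{\xi\in S}\left|\frac{\lambda-\bar\xi}{\lambda-\xi}\right|^{m_\xi},\qquad \mathrm{Im}\,\lambda\ge0.
$$

Hence $M_S^{\pm1}$ are uniformly bounded on all the contours. By Steps 1–3, so is $\mathcal M$.

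The quotient $\mathcal E=\mathcal MM_S^{-1}$ has no poles, since both matrices satisfy (12). It is bounded and tends to $I$. Using (B2) and $b=O(|\lambda|^{-2})$, we find

$$
\|\mathcal E_+-\mathcal E_-\|_{L^1}\le Ce^{-c't}+C\int_{|\mu|\ge\mu_0}\frac{e^{-c'tw^{n+1}/|\mu|}}{\mu^2}\,d\mu\le Ct^{-1/(n+1)}.
$$

For the last inequality, recall that $w$ is the truncated distance to at most $n$ points. The set $l-1\le|\mu|\le l$ therefore contributes at most $Cl^{-2}(l/t)^{1/(n+1)}$, and this is summable over $l\ge1$.

Cauchy's formula,

$$
\mathcal E(\lambda)=I+\frac1{2\pi i}\int\frac{\mathcal E_+(\lambda')-\mathcal E_-(\lambda')}{\lambda'-\lambda}\,d\lambda',
$$

now gives $\lim_{\lambda\to i\infty}\lambda\mathcal E_{12}=O(t^{-1/(n+1)})$. Finally, compare the 12 entries of $\mathcal ME=\mathcal E\,M_SE$ at order $1/\lambda$. By (A2), this yields $d_\infty^{-2}u=u_S+O(t^{-1/(n+1)})$, which is Eq. (13). ∎

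## REFERENCES

[1] V. E. Zakharov and L. A. Ostrovsky, Physica D **238**, 540 (2009).

[2] N. Akhmediev and V. I. Korneev, Theor. Math. Phys. **69**, 1089 (1986).

[3] V. E. Zakharov and A. A. Gelash, Phys. Rev. Lett. **111**, 054101 (2013); A. A. Gelash and V. E. Zakharov, Nonlinearity **27**, R1 (2014).

[4] B. Kibler, A. Chabchoub, A. Gelash, N. Akhmediev, and V. E. Zakharov, Phys. Rev. X **5**, 041026 (2015).

[5] C. Liu, Z.-Y. Yang, and W.-L. Yang, Chaos **28**, 083110 (2018); arXiv:1807.09399.

[6] C. Liu, S.-C. Chen, and N. Akhmediev, "Fundamental and second-order super-regular breathers in vector fields," arXiv:2304.05799.

[7] T. Lin, H. Dong, and Y. Zhang, "Superregular breathers in the Sasa–Satsuma equation: spectral conditions and modulation instability," arXiv:2611.17977.

[8] A. A. Gelash, Phys. Rev. E **97**, 022208 (2018).

[9] M. Conforti, S. Li, G. Biondini, and S. Trillo, Opt. Lett. **43**, 5291 (2018).

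[10] S. Trillo and M. Conforti, Opt. Lett. **44**, 4275 (2019).

[11] G. Biondini and D. Mantzavinos, Commun. Pure Appl. Math. **70**, 2300 (2017).

[12] G. Biondini, S. Li, and D. Mantzavinos, Commun. Math. Phys. **382**, 1495 (2021); arXiv:1907.09432.

[13] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[14] V. Kotlyarov and O. Minakov, "Maxwell–Bloch equations without spectral broadening: the long-time asymptotics of an input pulse in a long two-level laser amplifier," arXiv:2210.01175.

[15] D. Shaykin, "Hamiltonian theory of motion of bright solitons and breathers of the focusing nonlinear Schrödinger equation along a large-scale background," arXiv:2611.39996.

[16] G. Biondini and G. Kovačič, J. Math. Phys. **55**, 031506 (2014).

[17] D. Bilman and P. D. Miller, Commun. Pure Appl. Math. **72**, 1722 (2019).

[18] X. Zhou, SIAM J. Math. Anal. **20**, 966 (1989).

[19] P. Deift and X. Zhou, Ann. of Math. **137**, 295 (1993).

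[20] P. Deift, S. Kamvissis, T. Kriecherbauer, and X. Zhou, Commun. Pure Appl. Math. **49**, 35 (1996).

[21] M. Borghese, R. Jenkins, and K. D. T.-R. McLaughlin, "Long time asymptotic behavior of the focusing nonlinear Schrödinger equation," arXiv:1604.07436.
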